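\documentclass{article}

\usepackage{amsmath,amssymb}

\title{A Magnus expansion for singular braids\\ on an orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\df}{\medskip\noindent {\bf Definition.-- }}
\newcommand{\thr}{\medskip\noindent {\bf Theorem.-- }}
\newcommand{\dem}{\medskip\noindent {\bf Proof.-- }}
\newcommand{\obs}{\medskip\noindent {\bf Remark.-- }}
\newcommand{\ups}{\upsilon}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the singular braid monoid of any orientable surface
embeds in its singular braid group. Replacing each singular crossing $\tau$ by
$\sigma+\tau$ turns a singular braid into an invertible formal series whose
highest term is the braid itself.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simpler proof of a theorem of
D\'{\i}az--Cantos, Gonz\'alez--Meneses and Tornero \cite{DGT}: for every
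orientable surface, the singular braid monoid injects into the singular braid
group. We replace each singular crossing $\tau$ by the sum $\sigma+\tau$, where
$\sigma$ is a positive crossing. The first summand makes the result invertible
as a formal series, and the second one remembers the original braid.

Singular braid monoids go back to the work of Baez \cite{Baez} and Birman
\cite{Bir} on Vassiliev invariants. For the disk, the theorem is due to Fenn,
Keyman and Rourke \cite{FKR}. Their proof and the one in \cite{DGT} both rest on
a diamond lemma, which compares the different ways of cancelling pairs of
singular points.

There are also algebraic proofs of embeddability, by Basset \cite{Bas}, Keyman
\cite{Key} and Bellingeri \cite{Bel}. A particularly short one is due to Paris,
for the disk \cite{P1} and for closed surfaces of positive genus \cite{P2} (see
also \cite{GP}). It uses a presentation to split the monoid as a semidirect
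product of a graph monoid and the braid group, and then quotes the theorem that
graph monoids embed in groups. The proof below needs no diamond lemma, no
presentation and no other embedding theorem. It consists of a geometric series
and one local fact: inserting a two--string braid at a singular point is
compatible with isotopy.

The ingredients have well--known ancestors. Our map is modelled on the expansion
$x\mapsto 1+x$ of Magnus \cite{Mag} and on its partially commutative version
\cite{DK}. It also resembles Birman's desingularization
$\tau\mapsto\sigma-\sigma^{-1}$ \cite{Bir}, and geometric series are used in
connection with that map and its variants in \cite[Section 4]{P1} and
\cite[Section 4]{BCK}. The local fact is the usual principle that a singular
point is a rigid vertex; for the insertion of a single crossing it is Lemma~1 of
\cite{DGT}, and we prove here the version we need. What is new, as far as we
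know, is to keep $\tau$ itself in the expansion. Injectivity, which is a hard
theorem for Birman's map \cite{P1,P2}, then becomes evident.

\section{The monoid and the group}

We use the definitions of \cite{FKR,DGT}. Let $U$ be an oriented surface and let
$P_1,\dots,P_n$ be distinct points in a disk $D\subset U$. Paths, embeddings and
isotopies are smooth.

\df A geometric singular braid consists of $n$ strings
$t\mapsto (b_i(t),t)$ in $U\times[0,1]$, joining the points $(P_i,0)$ to the
points $(P_i,1)$ in some order. The strings meet only in finitely many interior
double points, called singular points, at which their tangents are distinct. Up
to isotopies of $U\times[0,1]$ that fix $U\times\{0,1\}$, these braids form a
monoid $SB_n$ under concatenation. We use the same letter for a braid and for
its class.

\medskip
As usual, $\sigma_i$ and $\tau_i$ are the positive and the singular crossing of
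the strings $i$ and $i+1$ inside $D\times[0,1]$. The only relation between them
that we need is $\sigma_i\tau_i=\tau_i\sigma_i$, which says that a half twist of
two strings slides through their singular point.

\df The monoid $M$ is defined like $SB_n$, but each singular point is coloured
black or white and isotopies must respect the colours. We regard $SB_n$ as the
submonoid of braids with only black points, and write $\ups_i$ for the white
copy of $\tau_i$. The singular braid group $SG_n$ is the quotient of $M$ by the
relations $\tau_i\ups_i=\ups_i\tau_i=1$.

\df The degree of an element of $SB_n$ is its number of singular points. Let $R$
be the set of formal integer combinations of elements of $SB_n$ having finitely
many terms in each degree. Since degrees add under concatenation, the product of
$SB_n$ makes $R$ a ring.

\section{The embedding theorem}

\thr For every orientable surface $U$ and every $n$, the natural homomorphism
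$SB_n\longrightarrow SG_n$ is injective.

\medskip
Write $\sigma$ and $\tau$ for the positive and the singular crossing of two
strings. By a pattern we mean one of the two--string singular braids $\sigma$,
$\tau$ or $\sigma^{-k-1}\tau^k$, with $k\geq 0$. Let $\beta$ be a geometric
singular braid with singular points $p_1,\dots,p_m$. Given patterns
$w_1,\dots,w_m$, we denote by $\beta(w_1,\dots,w_m)$ the braid obtained by
inserting $w_j$ in place of a small neighbourhood of $p_j$, for every $j$. The
next section makes this operation precise and checks that it is well defined,
in the following sense.

\medskip\noindent {\bf Substitution lemma.--} The class of
$\beta(w_1,\dots,w_m)$ in $SB_n$ depends only on the patterns and on the isotopy
class of $\beta$ with its singular points numbered.

\medskip\noindent {\bf Proof of the theorem.--} Given $\beta\in M$, insert
$$
\sigma+\tau \quad\mbox{at each black point,}\qquad
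\sum_{k\geq 0}(-1)^k\sigma^{-k-1}\tau^k \quad\mbox{at each white point,}
$$
and expand multilinearly. Each of the two sums has at most one term of any given
degree, so the result $\Phi(\beta)$ lies in $R$. It is well defined by the
lemma. Inserting patterns in a concatenation $\alpha\beta$ amounts to inserting
them in $\alpha$ and in $\beta$ independently. Hence $\Phi(1)=1$ and
$\Phi(\alpha\beta)=\Phi(\alpha)\Phi(\beta)$.

The element $x=\sigma_i^{-1}\tau_i$ has degree one and commutes with $\sigma_i$.
Therefore
$$
\Phi(\tau_i)=\sigma_i(1+x)
\qquad\mbox{and}\qquad
\Phi(\ups_i)=\sigma_i^{-1}(1-x+x^2-\cdots)
$$
are inverse to each other in $R$, and $\Phi$ factors through $SG_n$.

Now let $\beta\in SB_n$ have degree $m$. All its points are black, so
$\Phi(\beta)$ is a sum of $2^m$ braids. Choosing $\tau$ at every point gives
$\beta$, and every other choice lowers the degree. Thus
$$
\Phi(\beta)=\beta+(\mbox{terms of lower degree}).
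$$
Two elements of $SB_n$ with the same image in $SG_n$ have the same image under
$\Phi$. Comparing the terms of highest degree, they are equal. \hfill$\square$

\section{The substitution lemma}

Let $B$ be the unit ball of $\mathbb{C}\times\mathbb{R}$, with coordinates
$(z,t)$, and let $X$ be the cross formed by the lines $z=t$ and $z=-t$, both
directed by increasing $t$. We draw each pattern once and for all in $B$ as a
pair of strings $z=\pm f(t)$ that agrees with $X$ near $\partial B$: the
function $f$ makes a half turn around $0$ for each letter $\sigma^{\pm1}$, and
passes straight through $0$ for each letter $\tau$. The pattern $\tau$ is drawn
as $X$ itself. Every pattern is then invariant under the rotation
$\rho(z,t)=(-z,t)$, which exchanges the two lines of $X$.

\df A chart at a singular point $p$ of $\beta$ is an orientation--preserving
embedding $\varphi:B\to U\times(0,1)$ with $\varphi(0)=p$ and
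$\varphi^{-1}(\beta)=X\cap B$, which respects the directions of the strings. To
insert a pattern $w$ at $p$ is to replace $\varphi(X\cap B)$ by $\varphi(w)$.
Charts at different points are taken disjoint.

\medskip
In an oriented local coordinate of $U$, the two strings through a singular point
of height $t_0$ can be written as $c(t)\pm(t-t_0)a(t)$, with $a(t_0)\neq0$. For
small $\varepsilon>0$, the map
$$
(z,t)\longmapsto
\bigl(c(t_0+\varepsilon t)+\varepsilon\, a(t_0+\varepsilon t)\,z,\;
t_0+\varepsilon t\bigr)
$$
is then a chart. It keeps strings monotone, so insertion through such charts
yields a geometric singular braid. This is the braid $\beta(w_1,\dots,w_m)$.

\medskip\noindent {\bf Proof of the lemma.--} An isotopy from $\beta$ to
$\beta'$ carries charts of $\beta$ to charts of $\beta'$, and the result of
inserting through the former to the result of inserting through the latter. So
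it suffices to show that, up to isotopy, the result does not depend on the
charts. By isotopy extension, it is unchanged when a chart moves along a path of
charts. In particular we may shrink any chart $\varphi(y)$ to $\varphi(ry)$,
with $0<r\leq1$, and so treat one singular point at a time.

Let $\varphi$ and $\psi$ be two charts at $p$. As $\psi$ and $\psi\circ\rho$
give the same result, we may assume that $\varphi$ and $\psi$ send each line of
$X$ to the same string. Near $0$, the map $g=\varphi^{-1}\circ\psi$ preserves
the orientation and each of the two directed lines. In a basis that begins with
the directions of these lines, its derivative at $0$ is therefore triangular
with positive diagonal. The maps
$$
g_s=(1-s)\,g+s\,\mathrm{id},\qquad 0\leq s\leq1,
$$
also preserve the two lines, and their derivatives at $0$ are again triangular
with positive diagonal. By the inverse function theorem and the compactness of
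$[0,1]$, for small $r$ all the maps $y\mapsto\varphi(g_s(ry))$ are charts. They
form a path from $\psi(ry)$ to $\varphi(ry)$, as required. \hfill$\square$

\end{document}
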